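\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\begin{document}

\title{Classification of Integrable Euler Equations on Coadjoint Orbits of
the Semidirect Product $G=\mathrm{Diff}_+(S^1)\ltimes C^\infty(S^1,\mathbb R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Euler equations for the Lie algebra
$\mathrm{Vect}(S^1)\ltimes C^\infty(S^1)$, extended by its three cocycles with
arbitrary coefficients. The inertia operator $A$ is a symmetric matrix function
of $\p$ of any order, differential or not. It is subject to a nondegeneracy
condition which holds for all positive definite $A$.

Within the class of long-wave series, we prove that a single additional
symmetry, first integral or Hamiltonian structure forces $A\p$ to be a cocycle.
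The five-parameter family containing the dispersive water wave, Ito and
two-component Camassa--Holm systems is therefore the complete list of integrable
cases.

Every other Euler equation has exactly two independent symmetries, four first
integrals and one Hamiltonian structure. The proof rests on two obstructions,
which are computed in closed form at every order.
\end{abstract}

\section{Introduction: Inertia operators on the central extension of
${\cal G}=\mathrm{Vect}(S^1)\ltimes C^\infty(S^1,\mathbb R)$}

The algebra ${\cal G}$ has three independent central extensions \cite{ACKP}.
Zujewski \cite{Z} took them with arbitrary coefficients and showed that the
Euler equation is integrable for two constant inertia matrices. One leads to the
dispersive water wave (DWW) system, whose three Hamiltonian structures are due
to Kupershmidt \cite{K}. The other leads to a KdV-like pair which extends the
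Ito system.

The two-component Camassa--Holm system \cite{CLZ} is an Euler equation on the
same algebra \cite{GO}. Strachan and Szablikowski \cite{SS} gave a
bi-Hamiltonian form for a five-parameter family of inertia operators which
includes all these examples.

Less is known in the converse direction. For the $H^k$ metrics on the
diffeomorphism and Virasoro groups, a second Hamiltonian structure given by a
cocycle exists only when $k\le1$ \cite{CK,CKL}. Kuzmin \cite{Ku} proved an
analogue for ${\cal G}$, with zero central charges and a class of differential
inertia operators having one constant diagonal entry. These results exclude a
second structure of a prescribed form. They leave open the existence of other
structures, of symmetries and of first integrals. The symmetry classification in
\cite{HNW} concerns systems of fixed low order, and the general criterion of
\cite{Y} concerns the second order of perturbation theory.

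Our aim is to determine all symmetries, first integrals and Hamiltonian
structures for a general inertia operator and arbitrary central charges. We work
in Dubrovin's setting of Hamiltonian perturbations \cite{D}.

The rest of this section gives the definitions and the theorem. In Section 2 we
show that all the equations have the same dispersionless limit. In Section 3 we
construct the integrals of the five-parameter family. Section 4 contains the two
obstructions, and Section 5 treats Hamiltonian structures. In Section 6 we apply
the result to ordinary conservation laws and to examples.

\bigskip

Write elements of ${\cal G}$ as $v=(g,f)^T$, where $f\p$ is the vector field,
and elements of the dual as $u=(a,b)^T$. Primes denote $\p=\p/\p x$. For fixed
central charges $\beta_1,\beta_2,\beta_3$ the Lie--Poisson operator is
\begin{equation}\label{P}
P=\begin{pmatrix}\beta_1\p&\p\circ a-\beta_2\p^2\\
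a\p+\beta_2\p^2&b\p+\p\circ b+\beta_3\p^3\end{pmatrix}.
\end{equation}
An inertia operator is a series with constant real coefficients
\begin{equation}
A=\sum_{n\ge0}A_n\p^n,\qquad A_n^T=(-1)^nA_n,\qquad
A_0=\begin{pmatrix}\alpha&\rho\\ \rho&\sigma\end{pmatrix}.
\end{equation}
A Fourier multiplier with analytic symbol is identified with its Taylor series.
Throughout we assume
\begin{equation}\label{nd}
\tau:=\det A_0\ne0,\qquad(\beta_1,\alpha)\ne(0,0).
\end{equation}
This holds for every positive definite $A$, and for every $A$ with invertible
$A_0$ if $\beta_1\neq0$. With $v=A^{-1}u$ and $H=\frac12\int u^Tv\,dx$, the
Euler equation $u_t=X:=P\,\delta H$ reads
\begin{equation}\label{E}
\begin{aligned}
a_t&=(fa)'+\beta_1g'-\beta_2f'',\\
b_t&=2f'b+fb'+ag'+\beta_2g''+\beta_3f'''.
\end{aligned}
\end{equation}
The family of \cite{SS} is
\begin{equation}\label{coc}
A=\begin{pmatrix}\alpha&\rho-\mu\p\\ \rho+\mu\p&\sigma+\kappa\p^2\end{pmatrix}.
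\end{equation}
For these $A$, the operator $K=A\p$ is a cocycle: it is obtained from (\ref{P})
by replacing $(\beta_1,\beta_2,\beta_3,a,2b)$ with
$(\alpha,\mu,\kappa,\rho,\sigma)$. The two matrices of \cite{Z} have
$\mu=\kappa=0$ and $(\alpha,\rho,\sigma)=(0,1,0)$ or $(1,0,1)$.

Give $u^{(k)}$ and $\p^k$ the degree $k$. Let $\cA$ be the algebra of series
$\sum_{k\ge0}F_k$, where $F_k$ is a polynomial of degree $k$ in $u',u'',\dots$
with coefficients smooth on a domain $\Omega$ of the $(a,b)$-plane. The domain
is specified in Section 2. For $Z\in\cA^2$, let $D_Z$ be the derivative along
$u_t=Z$ and let $\ell_Z$ be the linearization of $Z$. We use three notions.
\begin{itemize}
\item A {\em symmetry} is an $S\in\cA^2$ with $[X,S]:=D_XS-D_SX=0$.
\item A {\em first integral} is a functional $F\in\cA/(\p\cA+\mathbb R)$ with
$D_XF=0$.
\item An {\em invariant operator} is a skew-adjoint series $Q$ of homogeneous
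matrix differential operators such that $D_X(Q)=\ell_XQ+Q\ell_X^*$.
\end{itemize}
Every local Hamiltonian structure of (\ref{E}) is an invariant operator, and an
invariant operator sends the gradient of a first integral to a symmetry
\cite[Ch.~7]{O}. In particular $P\,\delta\int b\,dx=u'$.

\medskip\noindent{\bf Theorem.} {\em Let $\beta_1,\beta_2,\beta_3$ be arbitrary
and let $A$ satisfy (\ref{nd}).

{\rm(a)} Suppose $A$ has the form (\ref{coc}). Then the first integrals
correspond bijectively to the solutions of (\ref{EPD}) modulo constants. They
are in involution and generate all symmetries. The invariant operators form a
space of dimension three.

{\rm(b)} Suppose $A$ does not have the form (\ref{coc}). Then every symmetry is
a linear combination of $u'$ and $X$. Every first integral is a linear
combination of $\int b\,dx$, $H$ and the two Casimirs of $P$. Every invariant
operator is a constant multiple of $P$.}

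\medskip
Part (b) is the main result. The integrability asserted in (a) is known
\cite{SS}, and the extension of dispersionless flows is a general property of
semisimple bi-Hamiltonian systems \cite{DLZ}. We prove (a) directly because the
proof of (b) uses it.

\section{Dispersionless limit of the Euler equation}

The parts of degree one of $P$ and $X$ are
\begin{equation}
P_0v=Mv'+fu',\qquad X_0=(MA_0^{-1}+f_0)u',\qquad
M=\begin{pmatrix}\beta_1&a\\a&2b\end{pmatrix},
\end{equation}
where $f_0=(\alpha b-\rho a)/\tau$. Define $r_1,r_2$ by
\begin{equation}\label{char}
\det(M-\lambda A_0)=\tau(\lambda-r_1)(\lambda-r_2),
\end{equation}
and put $z=r_2-r_1$ and $m_i=\beta_1-\alpha r_i$. Then
\begin{equation}\label{prod}
\tau r_1r_2=2\beta_1b-a^2,\qquad\tau m_1m_2=-(\alpha a-\beta_1\rho)^2 .
\end{equation}
By (\ref{nd}) neither product vanishes identically, and the discriminant of
(\ref{char}) is positive for suitable $b$. We take $\Omega$ in the region where
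the $r_i$ are real and $z,r_i,m_i$ are nonzero. One may instead use holomorphic
coefficients on a complex domain. Reality is then unnecessary and the proofs are
unchanged.

Introduce
\begin{equation}
\xi_i=\frac{a-\rho r_i}{m_i},\qquad e_i=\binom{\xi_i}{-1},\qquad
p_i=\alpha\xi_i-\rho,\qquad q(\xi)=\alpha\xi^2-2\rho\xi+\sigma,
\end{equation}
and $q_i=q(\xi_i)=e_i^TA_0e_i$. We have $Me_i=r_iA_0e_i$, so $e_1^TA_0e_2=0$.
The adjugate of $M-r_iA_0$ is $m_ie_ie_i^T$. Differentiating (\ref{char}) in
$\lambda$, and using the orthogonality of $e_1$ and $e_2$, we get
\begin{equation}\label{alg}
\begin{gathered}
m_1q_1=-m_2q_2=\tau z,\qquad p_1p_2=-\tau,\\
q_1=(\xi_1-\xi_2)p_1,\qquad q_2=(\xi_2-\xi_1)p_2 .
\end{gathered}
\end{equation}
The variation of an eigenvalue is $dr_i=e_i^T(dM)e_i/q_i$. Hence $r_1,r_2$ are
local coordinates, and with $\p_i=\p/\p r_i$,
\begin{equation}\label{J}
dr_i=-\frac{2}{q_i}\,e_i^Tdu,\qquad\p_iu=-\frac12A_0e_i .
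\end{equation}
From now on $\Omega$ is a small rectangle in these coordinates. Since
$\p_ia=-p_i/2$, we also have
\begin{equation}\label{der}
\p_1\xi_1=\frac{p_1}{2m_1},\qquad\p_2\xi_1=-\frac{p_2}{2m_1},\qquad
\p_2p_1=\frac{p_1-p_2}{2z}.
\end{equation}

Finally $r_1+r_2=2f_0+\beta_1\sigma/\tau$. Thus for every $A$ the flow $X_0$ is
the shallow water system
\begin{equation}
(r_i)_t=c_ir_i',\qquad c_1=\frac{3r_1+r_2}2+c_0,\qquad
c_2=\frac{r_1+3r_2}2+c_0,
\end{equation}
with a constant $c_0$. Note that $c_2-c_1=z$. Vector fields and operators are
written below in the coordinates $r_i$ unless we say otherwise. In particular
\begin{equation}
\ell_{X_0}=C\p+W,\qquad C=\mathrm{diag}(c_1,c_2),\qquad W_{ij}=r_i'\,\p_jc_i .
\end{equation}
We shall use the general identity
\begin{equation}\label{lin}
\ell_{[Y,Z]}=[D_Y-\ell_Y,\ell_Z]-D_Z(\ell_Y).
\end{equation}

\medskip\noindent{\bf Lemma 1.} {\em Put $\cL=D_{X_0}-c_1\p$. Let $\zeta\ne0$ be
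a homogeneous differential polynomial with $(\cL+\nu_1r_1'+\nu_2r_2')\zeta=0$,
where $\nu_1\ge0$ and $\nu_2$ are constants. Then $\nu_1=0$ and $\deg\zeta=0$.}

\medskip\noindent{\em Proof.} We have
$\cL r_i^{(k)}=(c_ir_i')^{(k)}-c_1r_i^{(k+1)}$. By the Leibniz rule, the part of
$\cL$ which raises the power of $r_1'$ is $r_1'{\cal E}$, where
\[
{\cal E}=\frac32r_1'\frac{\p}{\p r_1'}
+\sum_{k\ge2}\frac{3(k+1)r_1^{(k)}+r_2^{(k)}}2\,\frac{\p}{\p r_1^{(k)}}
+\sum_{k\ge1}\frac k2\,r_2^{(k)}\frac{\p}{\p r_2^{(k)}} .
\]
So ${\cal E}+\nu_1$ annihilates the part of $\zeta$ with the highest power of
$r_1'$. But ${\cal E}$ is triangular on monomials, with eigenvalue zero in
degree zero and positive eigenvalues in positive degree. $\square$

\medskip\noindent{\bf Lemma 2.} {\em The homogeneous symmetries of $X_0$ are the
fields $Z^i=s_i(r)r_i'$ with}
\begin{equation}\label{ts}
\p_2s_1=\p_1s_2=\frac{s_2-s_1}{2z}.
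\end{equation}

\noindent{\em Proof.} Let $\zeta\p^m$ be the leading term of $\ell_Z$. By
(\ref{lin}), the operator $[D_{X_0}-\ell_{X_0},\ell_Z]$ has order at most one.
If $m\ge1$, its coefficient of $\p^{m+1}$ shows that $\zeta$ is diagonal. If
$m\ge2$, the coefficient of $\p^m$ gives $(\cL+mc_1')\zeta_{11}=0$. Then
$\zeta_{11}=0$ by Lemma 1, and likewise $\zeta_{22}=0$, a contradiction.

Hence $Z^i=s_i(r)(r_i')^k$. The first component of $[X_0,Z]=0$ is
\[
z(\p_2s_1)r_2'(r_1')^k+ks_1c_1'(r_1')^k
=\tfrac12r_1'\bigl(3s_1(r_1')^k+s_2(r_2')^k\bigr),
\]
and the second is obtained by exchanging the indices. For $k\ge2$ they give
$s_1=s_2=0$. For $k=0$ they give $3s_1+s_2=s_1+3s_2=0$. For $k=1$ they are
(\ref{ts}). $\square$

\medskip
The lowest term of a symmetry of $X$ is a symmetry of $X_0$. Therefore {\em a
symmetry of $X$ starts in degree one and is determined by its term of degree
one}.

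Since $M$ is invertible, $P_0$ is injective in positive degree, as one sees from
the highest derivative. If a nonzero first integral $F$ started in degree
$k\ge1$, the symmetry $P\delta F$ would start in degree $k+1\geq 2$. Therefore
{\em a first integral is determined by its density $h(r)$ of degree zero}. This
density is conserved by $X_0$, which means
\begin{equation}\label{EPD}
2z\,\p_1\p_2h=\p_1h-\p_2h .
\end{equation}

We need two published results.
\begin{itemize}
\item Let a diagonal system with distinct speeds be Hamiltonian for a
nondegenerate operator of hydrodynamic type. Then its diagonal commuting flows
are generated by its conserved densities through the same operator (Tsarev
\cite{T}). So every solution of (\ref{ts}) is $P_0\delta h$ for a solution $h$
of (\ref{EPD}).
\item Over a contractible domain, a Hamiltonian operator whose lowest part is
nondegenerate of hydrodynamic type is reduced to that part by a substitution
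$u\mapsto u+(\mbox{terms of positive degree})$ (Getzler \cite{G}). So both
Casimirs of $P_0$ extend to Casimirs of $P$.
\end{itemize}

Call a solution of (\ref{ts}) {\em trivial} if its flow is a combination of $u'$
and $X_0$. Put
\begin{equation}\label{w}
w=\p_1s_1-3\p_2s_1,\qquad\mbox{so that}\qquad\p_1\p_2s_1=-\frac w{2z}
\end{equation}
by (\ref{ts}). If $w\equiv0$, all second derivatives of $s_1$ vanish and
$s_1=k_0+k_1c_1$ with constants $k_0,k_1$. Then $s_2=s_1+2z\p_2s_1=k_0+k_1c_2$.
Thus {\em a solution is trivial exactly when $w\equiv0$}.

\section{Lax operator and commuting flows for cocycle inertia operators}

In this section $A$ has the form (\ref{coc}). Since $Kv=u'$, equation (\ref{E})
can be written as $u_t-\lambda u'=(P-\lambda K)v$. The operator $P-\lambda K$ is
(\ref{P}) with the entries
\[
\hat\beta_1=\beta_1-\lambda\alpha,\quad\hat\beta_2=\beta_2-\lambda\mu,\quad
\hat\beta_3=\beta_3-\lambda\kappa,\quad\hat a=a-\lambda\rho,\quad
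\hat b=b-\tfrac12\lambda\sigma .
\]
We eliminate $g$ as in \cite[Section 2]{Z}. Put
$\Delta=\hat\beta_1\hat\beta_3+\hat\beta_2^2$ and
\begin{equation}
U=2\hat\beta_1\hat b-\hat a^2-2\hat\beta_2a'
=\tau(\lambda-r_1)(\lambda-r_2)-2\hat\beta_2a' .
\end{equation}
Substitution gives
\begin{equation}\label{U}
U_t=(f+\lambda)U'+2f'U+2\Delta f''' .
\end{equation}
This is the Lax equation of the energy-dependent Hill operator $4\Delta\p^2+U$
(cf.\ \cite{AF}).

For large $\lambda$ consider the equation
\begin{equation}\label{y}
\tau y^2+2\Delta\Bigl(\frac{y''}y-\frac32\frac{y'^2}{y^2}\Bigr)=U .
\end{equation}
It has a unique solution $y\in\cA$ whose term of degree zero is
\[
h_\lambda=\sqrt{(\lambda-r_1)(\lambda-r_2)} .
\]
The function $h_\lambda$ solves (\ref{EPD}). By the transformation law of the
Schwarzian, the variation $((f+\lambda)y)'$ of $y$ changes the left side of
(\ref{y}) by the right side of (\ref{U}). The linearization of (\ref{y}) is
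injective, because its lowest part is multiplication by $2\tau h_\lambda$. Hence
\begin{equation}\label{cons}
y_t=\bigl((f+\lambda)y\bigr)' .
\end{equation}

Let ${\cal R}$ be the algebra of polynomials in $(\lambda-r_1)^{-1}$ and
$(\lambda-r_2)^{-1}$ over the differential polynomials. It is closed under $\p$.
It contains $h_\lambda'/h_\lambda$, $\hat\beta_2/h_\lambda^2$ and
$\Delta/h_\lambda^2$, since $\Delta$ is at most quadratic in $\lambda$. Divide
(\ref{y}) by $\tau h_\lambda^2$. Induction on the degree then shows that every
homogeneous component of $y/h_\lambda$ lies in ${\cal R}$.

Expand these components in partial fractions. The function
$(\lambda-r_i)^{-j}h_\lambda$ is a nonzero constant multiple of
$\p_i^jh_\lambda$. Therefore
\begin{equation}
y=\cD h_\lambda,\qquad\cD=1+\cD_1+\cD_2+\cdots,
\end{equation}
where $\cD_k$ is a differential operator in $\p_1,\p_2$. It is independent of
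$\lambda$ and has coefficients of degree $k$.

We claim that
\begin{equation}\label{I}
I(h)=\int\cD h\,dx
\end{equation}
is a first integral for every solution $h$ of (\ref{EPD}). In each degree,
$\delta(D_XI(h))$ is a linear differential expression in $h$. Using (\ref{EPD}),
reduce it to a combination of $h$, $\p_1^jh$ and $\p_2^jh$. By (\ref{cons}) it
vanishes for all $h_\lambda$. The functions $1$, $(\lambda-r_1)^{-j}$,
$(\lambda-r_2)^{-j}$ of $\lambda$ are linearly independent, so all its
coefficients vanish. This proves the claim.

By Section 2 there are no other first integrals. The Poisson bracket of two of
them is a first integral without a term of degree zero, so it is zero. By
Tsarev's theorem, {\em every solution of (\ref{ts}) is the leading term of a
symmetry} $P\delta I(h)$, and these are all the symmetries.

We also record the second Hamiltonian form \cite{Ku,SS}. One has
$X=K\,\delta H_2=\p\,(\delta H_2/\delta v)$ with
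\begin{multline}\label{H2}
H_2=\frac12\int\bigl(\alpha fg^2+2\rho f^2g+\mu f^2g'+\sigma f^3-\kappa ff'^2\\
+\beta_1g^2-2\beta_2f'g-\beta_3f'^2\bigr)\,dx .
\end{multline}

\section{Obstructions to commuting flows}

Now suppose $A$ is not of the form (\ref{coc}). Let $A^\circ$ be the operator
(\ref{coc}) with the same $A_0$, the same $A_1$ and the same lower right entry
of $A_2$. Then
\begin{equation}
A=A^\circ+B\p^n+\cdots,\qquad n\ge2,\qquad B^T=(-1)^nB\ne0,
\end{equation}
and $B_{22}=0$ if $n=2$. If $X^\circ$ is the Euler field of $A^\circ$, then in
the coordinates $u$
\begin{equation}
X=X^\circ+Y+\cdots,\qquad Y=-P_0A_0^{-1}BA_0^{-1}u^{(n)},\qquad\deg Y=n+1 .
\end{equation}

Let $S$ be a symmetry of $X$ with leading term $S_0=(s_1r_1',s_2r_2')$. By
Section 3 there is a symmetry $S^\circ$ of $X^\circ$ with the same leading term.
We have $[X^\circ,S-S^\circ]=[S,X-X^\circ]$, and the right side starts in degree
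at least $n+2$. By Lemma 2, $S-S^\circ$ has no terms of degree less than $n+1$.
Its term $Z$ of degree $n+1$ satisfies $[X_0,Z]=[S_0,Y]$. The operators
$D_Z(\ell_{X_0})$ and $D_Y(\ell_{S_0})$ have order at most one, so (\ref{lin})
gives
\begin{equation}\label{main}
[D_{X_0}-\ell_{X_0},\ell_Z]\equiv[D_{S_0}-\ell_{S_0},\ell_Y].
\end{equation}
Here and below in this section, a congruence of operators is modulo order less
than $n$. We shall show that (\ref{main}) forces $w$ to vanish.

\subsection*{Reduction to a scalar equation}

We use the formal diagonalization of \cite{MSY}. There is a series
$T=1+\sum_{k\ge1}T_k\p^{-k}$, with $T_k$ off-diagonal of degree $k$, such that
\[
T^{-1}(D_{X_0}-\ell_{X_0})T=D_{X_0}-\Lambda,\qquad
\Lambda=C\p+\cdots\ \mbox{ diagonal}.
\]
Indeed, each step prescribes the off-diagonal matrix $[C,T_k]$, and
$c_1\ne c_2$. The first step says that $W+[C,T_1]$ is diagonal, so
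\begin{equation}\label{T1}
(T_1)_{12}=\frac{r_1'}{2z},\qquad(T_1)_{21}=-\frac{r_2'}{2z}.
\end{equation}
The operator $T^{-1}(D_{S_0}-\ell_{S_0})T=D_{S_0}-\tilde\Lambda$ commutes with
$D_{X_0}-\Lambda$. The highest off-diagonal coefficient of $\tilde\Lambda$ would
then commute with $C$. Hence $\tilde\Lambda$ is diagonal too, with leading term
$\mathrm{diag}(s_1,s_2)\p$.

Write
\[
(T^{-1}\ell_YT)_{11}\equiv\gamma\p^{n+1}+\eta\p^n,\qquad
(T^{-1}\ell_ZT)_{11}\equiv\tilde\gamma\p^{n+1}+\tilde\eta\p^n .
\]
Here $\gamma,\tilde\gamma$ have degree zero and $\eta,\tilde\eta$ have degree
one. The commutators with $D_{X_0}-\Lambda_{11}$ and
$D_{S_0}-\tilde\Lambda_{11}$ act on the leading coefficient of a scalar operator
of order $j$ by
\[
\cL_j=D_{X_0}-c_1\p+jc_1',\qquad\tilde\cL_j=D_{S_0}-s_1\p+js_1' .
\]
In particular $\cL_j$ and $\tilde\cL_j$ commute. The $(1,1)$ entry of
(\ref{main}), conjugated by $T$, gives
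\begin{equation}\label{eq1}
\cL_{n+1}\tilde\gamma=\tilde\cL_{n+1}\gamma,
\end{equation}
and, if $\gamma=\tilde\gamma=0$,
\begin{equation}\label{eq2}
\cL_n\tilde\eta=\tilde\cL_n\eta .
\end{equation}

It remains to know $\ell_Y$. Let $J=\p u/\p r$ and $\epsilon=(0,1)^T$. Then
\[
\ell_Y\equiv-J^{-1}(M\p+u'\epsilon^T)A_0^{-1}BA_0^{-1}\p^n\circ J
\equiv N\p^{n+1}+N'\p^n,
\]
where $N'$ denotes a second matrix, not the derivative of $N$. The rows of
$J^{-1}$ and the columns of $J$ are given by (\ref{J}). Using
$e_i^TM=r_ie_i^TA_0$ we obtain
\begin{equation}\label{N}
N_{ij}=-\frac{r_i}{q_i}\,e_i^TBe_j,\qquad
N'_{11}=-(n+1)\frac{r_1}{q_1}\,e_1^TB\,\p(e_1)
+\frac{r_1'}2\,\epsilon^TA_0^{-1}Be_1 .
\end{equation}
Conjugation by $T$ gives
\begin{equation}\label{ge}
\gamma=N_{11},\qquad\eta=N'_{11}+N_{12}(T_1)_{21}-(T_1)_{12}N_{21}.
\end{equation}

\subsection*{Even order}

The coefficients of $r_1'$ and $r_2'$ in (\ref{eq1}) are
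\begin{equation}\label{gt}
\tilde\gamma=\tfrac23\gamma\,\p_1s_1,\qquad
z\p_2\tilde\gamma+\tfrac{n+1}2\tilde\gamma
=\bigl(2z\p_2\gamma+(n+1)\gamma\bigr)\p_2s_1 .
\end{equation}
Substituting the first relation in the second and using (\ref{w}), we find
\begin{equation}\label{ob1}
w\,\bigl(2z\,\p_2\gamma+n\gamma\bigr)=0 .
\end{equation}
This is a linearized form of Kamchatnov's condition of asymptotic integrability
for short wave packets \cite{Ka}. For $n=2$ compare \cite{Y}.

Let $n$ be even and suppose $w\ne0$ on an open set. There $z^{n/2}\gamma$ is
independent of $r_2$. By (\ref{N}) and (\ref{alg}),
\[
\gamma=-r_1\frac{q_B(\xi_1)}{q(\xi_1)},\qquad z=\frac{m_1q(\xi_1)}\tau,\qquad
q_B(\xi)=B_{11}\xi^2-2B_{12}\xi+B_{22}.
\]
The factors $r_1$ and $m_1$ are nonzero and independent of $r_2$, while
$\p_2\xi_1\ne0$ by (\ref{der}). Hence the polynomial
\begin{equation}
q_B(\xi)\,q(\xi)^{n/2-1}
\end{equation}
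is constant. Since $\tau\ne0$, the polynomial $q$ is not constant. For $n\ge4$
this gives $B=0$. For $n=2$ it gives $B_{11}=B_{12}=0$, and $B_{22}=0$ by the
choice of $A^\circ$. Both conclusions contradict $B\ne0$.

\subsection*{Odd order}

For odd $n$ the matrix $B$ is skew-symmetric, so $\gamma=0$ and (\ref{ob1}) is
empty. By (\ref{gt}) we also have $\tilde\gamma=0$, and we pass to (\ref{eq2}).

Write $\eta=\eta_1r_1'+\eta_2r_2'$ and put $\chi=2\eta_1/(3n)$. Since $\cL_n$
and $\tilde\cL_n$ commute, we may subtract $\cL_n\chi$ from $\eta$ and
$\tilde\cL_n\chi$ from $\tilde\eta$. This replaces $\eta$ by $\Theta r_2'$,
where
\begin{equation}\label{Th}
\Theta=\eta_2-z\p_2\chi-\tfrac n2\chi .
\end{equation}
Let the new $\tilde\eta$ be $\zeta_1r_1'+\zeta_2r_2'$. The coefficient of
$(r_1')^2$ in (\ref{eq2}) gives $\zeta_1=0$. The coefficients of $r_2''$ and
$r_1'r_2'$ then give
\[
z\zeta_2=(s_2-s_1)\Theta,\qquad
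\tfrac{3n+1}2\,\zeta_2=(\p_1s_2+n\p_1s_1)\Theta .
\]
By (\ref{ts}) these relations imply
\begin{equation}\label{ob2}
w\,\Theta=0 .
\end{equation}

We compute $\Theta$. It is linear in $B$, so we may take
$B=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then
\[
e_i^TBe_j=\xi_j-\xi_i,\qquad e_1^TB\,\p(e_1)=\xi_1',\qquad
\epsilon^TA_0^{-1}Be_1=-p_1/\tau .
\]
From (\ref{alg}), (\ref{der}) and (\ref{N}) we get
\[
N_{12}=-\frac{r_1p_2}\tau,\qquad N_{21}=-\frac{r_2p_1}\tau,\qquad
N'_{11}=-\frac{(n+1)r_1(p_1r_1'-p_2r_2')}{2\tau z}-\frac{p_1r_1'}{2\tau}.
\]
Now (\ref{T1}), (\ref{ge}) and (\ref{der}) give
\[
\eta_1=-\frac{nr_1p_1}{2\tau z},\qquad\eta_2=\frac{(n+2)r_1p_2}{2\tau z},\qquad
\chi=-\frac{r_1p_1}{3\tau z},\qquad z\p_2\chi=\frac{r_1(p_1+p_2)}{6\tau z}.
\]
Therefore
\begin{equation}
\Theta=\frac{r_1}{6\tau z}\bigl((n-1)p_1+(3n+5)p_2\bigr).
\end{equation}

Suppose $\Theta$ vanishes on an open set. Since $p_1p_2=-\tau$ and $n>1$, the
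function $p_1$ is locally constant there. Then $p_1=p_2$ by (\ref{der}), and
$\Theta=0$ becomes $(4n+4)p_1=0$. This contradicts $\tau\ne0$. So (\ref{ob2})
again forces $w\equiv0$.

\bigskip
In both cases $S_0$ is trivial. A symmetry is determined by its leading term, so
$S=k_0u'+k_1X$. If $F$ is a first integral, then $P\delta F$ has this form, and
$F-k_0\int b\,dx-k_1H$ is a Casimir. This proves the first two assertions of
(b).

\section{Hamiltonian structures on coadjoint orbits of $G$}

Let $A$ be any operator satisfying (\ref{nd}), and let $Q\neq0$ be an invariant
operator. Its lowest homogeneous part $Q_0$ satisfies
\begin{equation}\label{inv}
D_{X_0}(Q_0)=\ell_{X_0}Q_0+Q_0\ell_{X_0}^* .
\end{equation}
Let $\omega\p^m$ be the leading term of $Q_0$. The coefficient of $\p^{m+1}$ in
(\ref{inv}) shows that $\omega=\mathrm{diag}(\omega_1,\omega_2)$. Skew-symmetry
then excludes $m=0$. The $(1,1)$ coefficient of $\p^m$ gives
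\[
\bigl(\cL+(m+1)c_1'-3r_1'\bigr)\omega_1=0,
\]
and there is a symmetric equation for $\omega_2$. Lemma 1 applies with
$\nu_1=\frac32(m-1)$. It shows that $m=1$ and $\deg\omega=0$. The equation
becomes $z\p_2\omega_1+\omega_1=0$, so
\begin{equation}
\omega_1=\frac{\varphi_1(r_1)}z,\qquad\omega_2=-\frac{\varphi_2(r_2)}z .
\end{equation}
Skew-symmetry and the $(1,2)$ coefficient of $\p$ in (\ref{inv}) determine the
remaining terms:
\[
Q_0^{ii}=\omega_i\p+\tfrac12\omega_i',\qquad
Q_0^{12}=-Q_0^{21}=\frac{\omega_2r_1'+\omega_1r_2'}{2z}.
\]

For a solution $h$ of (\ref{EPD}), the symmetry $Q_0\delta h$ of $X_0$ therefore
has
\begin{equation}\label{s1}
s_1=\omega_1\p_1^2h+\tfrac12(\p_1\omega_1)\p_1h+\frac{\omega_2}{2z}\p_2h,
\end{equation}
and $s_2$ is obtained by exchanging the indices. For $h=r_1+r_2$, condition
(\ref{ts}) reads
\[
z\Bigl(\frac{d\varphi_1}{dr_1}+\frac{d\varphi_2}{dr_2}\Bigr)
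=2\bigl(\varphi_2(r_2)-\varphi_1(r_1)\bigr).
\]
Applying $\p_1\p_2$, we see that $\varphi_1$ and $\varphi_2$ have the same
constant second derivative. Substituting back, we find that they are one
polynomial $\varphi$ of degree at most two. This agrees with the three
first-order structures known in gas dynamics \cite{N}. Thus {\em
$Q\mapsto\varphi$ embeds the invariant operators in a three-dimensional space}.

By (\ref{J}) and (\ref{alg}), the polynomial of $P$ is
\[
\varphi_P=\frac4\tau\,\lambda(\beta_1-\alpha\lambda).
\]
For $h=h_\lambda$, formula (\ref{s1}) is a partial fraction expansion, and it
gives
\begin{equation}\label{S}
Q_0\,\delta h_\lambda=\varphi(\lambda)S_\lambda,\qquad
S_\lambda^i=\frac{r_i'}{4(\lambda-r_i)h_\lambda}.
\end{equation}
A constant factor $\sqrt{-1}$ in $h_\lambda$ is immaterial. The flow $S_\lambda$
is nontrivial for every finite $\lambda$.

\medskip
Suppose $A$ is not of the form (\ref{coc}). By Section 4, $Q_0\delta h$ is
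trivial whenever $h$ is the leading term of a first integral. Let $\lambda_0$ be
a zero of $\varphi_P$. It differs from $r_1$ and $r_2$ by the choice of
$\Omega$. By (\ref{S}), $h_{\lambda_0}$ is a Casimir density of $P_0$, and so is
$\p_\lambda h_\lambda|_{\lambda_0}$ if the zero is double. These extend to
Casimirs of $P$. Hence $\varphi$ vanishes at $\lambda_0$ with at least the same
multiplicity. If $\alpha\neq0$, this already makes $\varphi$ a multiple of
$\varphi_P$.

If $\alpha=0$, subtracting a multiple of $P$ leaves $\varphi=k\lambda^2$. Expand
$S_\lambda=\sum_{j\ge2}S_{(j)}\lambda^{-j}$ at infinity. The flows $S_{(2)}$ and
$S_{(3)}$ are trivial, while $S_{(4)}$ is not. Let $h$ be the coefficient of
$\lambda^{-2}$ in $h_\lambda$. Then $P_0\delta h=(4\beta_1/\tau)S_{(3)}$, so $h$
is the leading term of a combination of $H$, $\int b\,dx$ and Casimirs. But
$Q_0\delta h=kS_{(4)}$, so $k=0$. This completes the proof of (b).

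\medskip
Suppose finally that $A$ has the form (\ref{coc}). By (\ref{H2}) the operator
$K$ is invariant, and $\varphi_K=\frac4\tau(\beta_1-\alpha\lambda)$. Consider
\[
\Pi_0=\alpha P-\beta_1K=\begin{pmatrix}0&\p\circ L\\L^*\p&*\end{pmatrix},\qquad
L=\alpha a-\beta_1\rho-(\alpha\beta_2-\beta_1\mu)\p,
\]
in the coordinates $u$. By (\ref{prod}), $L$ is invertible as a series of
differential operators. Hence $\Pi_0^{-1}$ is such a series multiplied on both
sides by $\mathrm{diag}(\p^{-1},1)$.

Take $\Pi=K$ if $\alpha\ne0$, and $\Pi=P$ if $\alpha=0$. The first column of
$\Pi$ ends with $\p$ and its first row begins with $\p$, so $\Pi\Pi_0^{-1}\Pi$
contains no $\p^{-1}$. It is skew-adjoint, and it is invariant because $\Pi$ and
$\Pi_0$ are. Its polynomial $\varphi_\Pi^2/\varphi_{\Pi_0}$ is a nonzero
constant in the first case and a nonzero multiple of $\lambda^2$ in the second.
In either case it is independent of $\varphi_P$ and $\varphi_K$. This completes
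the proof of (a). For the DWW system one recovers the three structures of
\cite{K,Z}.

\section{Local and quasi-local integrals. Examples}

The formal class contains the usual conservation laws. First let $A$ be a
differential operator. Consider a conservation law whose density and flux are
analytic functions of finitely many derivatives of $f,g$ near a constant state.
Substitute $v=A^{-1}u$ and $v_t=A^{-1}X$, and expand. The result is a first
integral in our sense. If it is zero, the variational derivative of the density
with respect to $v$ has zero Taylor series, and the law is trivial. So {\em
outside the family (\ref{coc}) there are at most four independent conservation
laws of this kind, of any order}.

Next let $A$ and $A^{-1}$ have rational symbols without poles at the integer
frequencies. Let $F$ be the integral over $S^1$ of an expression built from
$a,b$ by sums, products and multipliers with the same property. Such quasi-local
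functionals include (\ref{H2}). The Fourier kernels of $F$ and $D_XF$ are
rational functions regular at the origin.

If $F$ is conserved, the symmetrized kernels of $D_XF$ vanish at all lattice
points of the hyperplanes $\sum k_j=0$. They then vanish identically on these
hyperplanes. Taylor expansion at the origin turns $F$ into a formal first
integral, and it loses no information about rational kernels. So {\em outside
the family (\ref{coc}), $F$ is a combination of $\int b\,dx$, $H$ and a Casimir
on the circle itself}.

For the metrics $A=\mathrm{diag}(1,(1-\p^2)^s)$, studied for $s>1$ by Escher and
Lyons \cite{EL}, the coefficient of $\p^4$ is $\mathrm{diag}(0,s(s-1)/2)$. Part
(b) thus applies for every real $s\ne0,1$ and all central charges. It also
applies, with $n=2$, to the modified two-component Camassa--Holm system
\cite{HOT}, for which $A=\mathrm{diag}(1-l_1^2\p^2,1-l_2^2\p^2)$ with $l_1\ne0$.

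The second condition in (\ref{nd}) cannot be dropped. Let $\beta_1=\beta_2=0$
and
\[
A=\begin{pmatrix}0&1\\1&R(\p)\end{pmatrix}
\]
with any even series $R$. Then $f=a$ and $a_t=(a^2)'$, so every
$\int h(a)\,dx$ is conserved.

\section{Conclusion}

Under (\ref{nd}), the Euler equation is integrable exactly when $A\p$ is one of
the cocycles of Section 1. Section 4 also locates the failure. If the first term
of $A$ outside (\ref{coc}) has order $n$, then every dispersionless symmetry
extends so that $[X,S]$ vanishes through degree $n+1$. No nontrivial one extends
a degree further.

The theorem concerns objects which admit a long-wave expansion. It says nothing
about integrals that are singular at every constant state, or about symbols that
are not smooth at zero frequency. The case $\beta_1=\alpha=0$, in which the
dispersionless limit has a double characteristic, is also left open.

\end{document}
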